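\documentclass[a4paper]{article}

\usepackage{tikz}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hull}[1]{\mathrm{co}({#1})}
\newcommand{\ext}[1]{{\llbracket {#1} \rrbracket}}
\newcommand{\cond}{\leadsto}

\title{A Short Proof that Conditional Logic is Complete\\
for Convexity in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give a short and self-contained proof of Marti's theorem that every
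consistent formula of preferential conditional logic without nested
conditionals is true in some finite set of points in the Euclidean
plane. For each conditional that has to be false we build a sequence of
truth assignments and place it symmetrically on its own line through the
origin. The union of these configurations is the model. The proof uses
neither abstract convex geometries nor any representation theorem, and
the number of points is at most quadratic in the number of conditionals.
\end{abstract}

\section{Introduction}

Preferential conditional logic goes back to Burgess \cite{Burgess81} and
Veltman \cite{Veltman85}. In its usual semantics the conditional $\alpha
\cond \beta$ says that the minimal $\alpha$-worlds of some order satisfy
$\beta$. The same principles are known in default reasoning as System~P
\cite{Kraus90}. Marti \cite{Marti23} found a geometric semantics for
this logic. A model is a finite set of points in the plane, and $\alpha
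\cond \beta$ is true if every point satisfying $\alpha$ lies in the
convex hull of the points satisfying $\alpha \land \beta$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=1.5]
 \fill[black!8] (60:1.7) -- (120:1.7) -- (240:1.7) -- (300:1.7) -- cycle;
 \draw[black!40] (0,0) circle (1);
 \draw[dashed] (1,-1.3) -- (1,1.3);
 \foreach \ang/\labA/\labB in
   {0/p/rs, 60/r/qs, 120/q/ps, 180/p/rs, 240/r/qs, 300/q/ps} {
  \draw[dotted] (0,0) -- (\ang:2);
  \fill (\ang:1) circle (0.03);
  \fill (\ang:1.7) circle (0.03);
  \node at ({\ang+11}:0.86) {$\labA$};
  \node at ({\ang+7}:1.78) {$\labB$};
 }
 \node at (3.9,0) {$\begin{array}{ll}
   \mbox{true:} & p \lor q \lor r \cond s \\[1ex]
   \mbox{false:} & p \lor q \cond s \\
                 & p \lor r \cond s \\
                 & q \lor r \cond s
  \end{array}$};
\end{tikzpicture}
\end{center}
\caption{A model with one line for each of three false conditionals.
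Every point is labeled with the letters that are true at it.}
\label{picture}
\end{figure}

Figure~\ref{picture} shows such a model. The conditional $p \lor q \lor
r \cond s$ is true because on each dotted line the inner points lie
between two points that satisfy both its antecedent and its consequent.
The conditional $p \lor q \cond s$ is false because the two points
labeled $p$ are outside of the shaded rectangle, which is the convex
hull of the points satisfying $(p \lor q) \land s$.

The main theorem of \cite{Marti23} states that every consistent formula
without nested conditionals has a model in this semantics. The proof
given there, which is the only one we know of, first builds a canonical
abstract convex geometry and removes its impossible worlds. It then
decomposes the geometry into linear orders by a theorem of Edelman and
Jamison \cite{Edelman85}, and represents it by polygons following
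Richter and Rogers \cite{Richter17}. Finally, it transfers the truth of
formulas along a strong morphism in the sense of \cite{MartiPinosio20}.

In this paper we show that none of this machinery is needed, because a
model that looks like Figure~\ref{picture} can be read off directly from
the formula. Given a set $\Gamma$ of conditionals that should be true
and some conditionals that should be false, we proceed in two steps:
\begin{enumerate}
 \item For each conditional that should be false we find a sequence of
truth assignments that refutes it and respects $\Gamma$.
 \item We put each sequence on its own line through the origin, once on
either side of the origin, starting at the unit circle and staying close
to it.
\end{enumerate}

The result of the first step is known. It is essentially Lemma~8 of
Lehmann and Magidor \cite{Lehmann92}, who obtain it from the
representation theorem for System~P. We prove it from the axioms by a
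short induction. The idea of this induction is due to Adams
\cite{Adams75}, and it also underlies the toleration procedure of
Goldszmidt and Pearl \cite{Goldszmidt91}. Using one chain of worlds for
each false conditional is familiar from small model constructions for
the order semantics \cite{Friedman94,Giordano09,Rozplokhas24}.

In the second step we borrow from \cite{Richter17} the idea of arranging
linear orders on rays, near a common circle. In that construction the
inner points of a ray are only covered with the help of the other rays.
This works because every world occurs on every ray, and so it calls for
a family of linear orders on one common set of worlds. Our contribution
is the observation that a sequence together with its mirror image is
already a model of $\Gamma$, and that any union of models of $\Gamma$ is
again one. Hence the sequences can be short and unrelated to each other,
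and there is no abstract geometry left to construct or to represent.

The paper is organized as follows: Section~\ref{conditional} fixes the
logic and its semantics. Section~\ref{single} carries out the first step
and Section~\ref{euclid} the second.

\section{Conditional logic}
\label{conditional}

In this section we recall the setting of \cite{Marti23}.

\subsection{Syntax of one-step preferential conditional logic}

Let $\Lang_0$ be the language of classical propositional logic over a
set $\Prop$ of letters. An \emph{assignment} is a function $a : \Prop
\to \{0,1\}$, and it satisfies formulas of $\Lang_0$ in the usual way. A
\emph{conditional} is an expression $\alpha \cond \beta$ with
$\alpha,\beta \in \Lang_0$. The set $\Lang_1$ of \emph{one-step
formulas} consists of the Boolean combinations of conditionals.

A formula in $\Lang_1$ is \emph{derivable} if it follows by classical
propositional logic from instances of the following schemes, where
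$\alpha,\beta,\gamma \in \Lang_0$:
\[
\begin{array}{lll}
 \mbox{(Id)} & \alpha \cond \alpha, \\
 \mbox{(And)} & (\alpha \cond \beta) \land (\alpha \cond \gamma)
   \rightarrow (\alpha \cond \beta \land \gamma), \\
 \mbox{(CM)} & (\alpha \cond \beta) \land (\alpha \cond \gamma)
   \rightarrow (\alpha \land \gamma \cond \beta), \\
 \mbox{(Or)} & (\alpha \cond \gamma) \land (\beta \cond \gamma)
   \rightarrow (\alpha \lor \beta \cond \gamma), \\
 \mbox{(LLE)} & (\alpha \cond \gamma) \leftrightarrow
   (\beta \cond \gamma),
   & \mbox{if $\alpha \leftrightarrow \beta$ is a tautology,} \\
 \mbox{(RW)} & (\gamma \cond \alpha) \rightarrow (\gamma \cond \beta),
   & \mbox{if $\alpha \rightarrow \beta$ is a tautology.}
\end{array}
\]
This is the system of \cite{Marti23}, with schemes in place of the rule
of uniform substitution. A formula is \emph{consistent} if its negation
is not derivable. For a finite set $\Gamma$ of conditionals we write
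$\Gamma \vdash \varphi$ if $\bigwedge \Gamma \rightarrow \varphi$ is
derivable.

\subsection{Semantics of the conditional in the plane}

We write $\hull{X}$ for the ordinary convex hull of $X \subseteq \R^2$.
A point $x \in X$ is \emph{extreme} in $X$ if $x \notin \hull{X
\setminus \{x\}}$. A \emph{model} $M = (W,\C,V)$ consists of a finite
set $W \subseteq \R^2$, its \emph{relative convexity} $\C = \{W \cap K
\mid K \subseteq \R^2 \mbox{ is convex}\}$, and a valuation $V : \Prop
\to \mathcal{P} W$. The valuation determines for every $\alpha \in
\Lang_0$ the set $\ext{\alpha} \subseteq W$ of points that satisfy
$\alpha$. Boolean connectives in $\Lang_1$ are read classically, and
\[
 M \models \alpha \cond \beta \quad \mbox{iff} \quad
 \ext{\alpha} \subseteq \hull{\ext{\alpha \land \beta}}.
\]

In \cite{Marti23} this clause is one of three equivalent formulations,
and the official definition is item~\ref{general} below. Our
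construction only uses the clause above. We include a proof of the
equivalence so that nothing depends on the choice of definition.

\begin{proposition} \label{clauses}
 Let $(W,\C,V)$ be a model, $A = \ext{\alpha}$ and $B = \ext{\beta}$.
Then the following statements are equivalent:
\begin{enumerate}
 \item \label{hull} $A \subseteq \hull{A \cap B}$.
 \item \label{extreme} All extreme points of $A$ are in $B$.
 \item \label{general} Every $C \in \C$ with $A \nsubseteq C$ is
contained in some $D \in \C$ with $A \nsubseteq D$ and $A \subseteq D
\cup B$.
\end{enumerate}
\end{proposition}
\begin{proof}
 Assume item~\ref{hull}. Any $x \in A \setminus B$ lies in $\hull{A \cap
B} \subseteq \hull{A \setminus \{x\}}$ and so is not extreme in $A$.
This is item~\ref{extreme}.

 Assume item~\ref{extreme} and take $C \in \C$ with $A \nsubseteq C$.
Since $C = W \cap \hull{C}$, the set $X = A \cup C$ is not contained in
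$\hull{C}$. A finite set lies in the convex hull of its extreme points,
which are the vertices of the possibly degenerate polygon that it spans.
Thus $X$ has an extreme point $x \notin C$. Then $x$ is also an extreme
point of $A$, and hence $x \in B$. The set $D = W \cap \hull{X \setminus
\{x\}}$ contains $C$ and $A \setminus \{x\}$ but not $x$, as required
for item~\ref{general}.

 Assume item~\ref{general} and let $C = W \cap \hull{A \cap B}$. Every
$D \supseteq C$ with $A \subseteq D \cup B$ contains both $A \cap B$ and
$A \setminus B$, and thus all of $A$. So $A \nsubseteq C$ is impossible,
which gives item~\ref{hull}.
\end{proof}

\begin{remark} \label{soundness}
 Every derivable formula is true in all models. The schemes (Id), (And),
(LLE) and (RW) are immediate from item~\ref{extreme}. The premises of
(Or) put both $\ext{\alpha}$ and $\ext{\beta}$ inside of
$\hull{\ext{(\alpha \lor \beta) \land \gamma}}$. The premises of (CM)
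give, by (And), that $\ext{\alpha \land \gamma} \subseteq \ext{\alpha}
\subseteq \hull{\ext{\alpha \land \beta \land \gamma}}$.
\end{remark}

\section{Refuting a single conditional}
\label{single}

This section contains the only argument of the completeness proof that
uses the axioms for the conditional.

\begin{lemma} \label{sequence}
 Let $\Gamma$ be a finite set of conditionals such that $\Gamma \nvdash
\alpha \cond \beta$. Then there is a sequence $a_0,\dots,a_k$ of
assignments, with $k \leq |\Gamma|$, such that
\begin{enumerate}
 \item \label{refutes} $a_0$ satisfies $\alpha$ and no $a_i$ satisfies
$\alpha \land \beta$, and
 \item \label{respects} for every $\gamma \cond \delta \in \Gamma$, the
last $a_i$ that satisfies $\gamma$, if there is one, satisfies $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
 We use induction on $|\Gamma|$. Define
\[
 \sigma = \alpha \lor \bigvee_{\gamma \cond \delta \in \Gamma} \gamma
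 \qquad \mbox{and} \qquad
 \tau = \sigma \land \bigwedge_{\gamma \cond \delta \in \Gamma}
 (\gamma \rightarrow \delta).
\]
We first show that $\Gamma \vdash \sigma \cond \tau$. From any $\gamma
\cond \delta \in \Gamma$ we get $\gamma \cond (\gamma \rightarrow
\delta)$ by (RW). We also have $\sigma \land \neg \gamma \cond (\gamma
\rightarrow \delta)$ by (Id) and (RW). Because $\gamma \lor (\sigma
\land \neg \gamma)$ is equivalent to $\sigma$, (Or) and (LLE) yield
$\sigma \cond (\gamma \rightarrow \delta)$. Combining these conditionals
and $\sigma \cond \sigma$ by (And) gives $\sigma \cond \tau$.

 It follows that some assignment $a$ satisfies $\tau$ but not $\alpha
\land \beta$. Otherwise (RW) would give $\sigma \cond \beta$ and $\sigma
\cond \alpha$, and (CM) would give $\sigma \land \alpha \cond \beta$.
Since $\sigma \land \alpha$ is equivalent to $\alpha$, we would have
$\Gamma \vdash \alpha \cond \beta$ by (LLE).

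 If $a$ satisfies $\alpha$ then the sequence consisting of just $a$ is
as required, because $a$ satisfies $\gamma \rightarrow \delta$ for all
$\gamma \cond \delta \in \Gamma$. If not, then $a$, which satisfies
$\sigma$, satisfies the antecedent of some conditional in $\Gamma$.
Hence
\[
 \Gamma' = \{\gamma \cond \delta \in \Gamma \mid a
 \mbox{ does not satisfy } \gamma\}
\]
is a proper subset of $\Gamma$, and clearly $\Gamma' \nvdash \alpha
\cond \beta$. Take the sequence that the induction hypothesis provides
for $\Gamma'$ and append $a$ at its end. This preserves
item~\ref{refutes}, and it preserves item~\ref{respects} for the
conditionals in $\Gamma'$. For every other $\gamma \cond \delta \in
\Gamma$ the last assignment satisfying $\gamma$ is $a$, and $a$
satisfies $\gamma \rightarrow \delta$.
\end{proof}

\section{Completeness for Euclidean convexity}
\label{euclid}

In this section we prove the main theorem of \cite{Marti23}, together
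with a bound on the size of the model.

\begin{theorem} \label{main}
 Let $\varphi \in \Lang_1$ be consistent. Then there are a finite set $W
\subseteq \R^2$ and a valuation $V$ such that $(W,\C,V) \models
\varphi$, where $\C$ is the relative convexity of $W$. If $\varphi$
contains $N$ conditionals then $W$ can be chosen to have at most $(N +
1)^2/2$ points.
\end{theorem}

We first describe the model. Bring $\varphi$ into disjunctive normal
form, treating its conditionals as atoms. At least one disjunct is
consistent, and it suffices to make this disjunct true. So we may assume
that
\[
 \varphi = \bigwedge \Gamma \land \neg (\alpha_1 \cond \beta_1) \land
 \dots \land \neg (\alpha_m \cond \beta_m),
\]
where $\Gamma$ is a set of $n$ conditionals and $n + m \leq N$. By
consistency we have $\Gamma \nvdash \alpha_j \cond \beta_j$ for every
$j$. Let $a^j_0,\dots,a^j_{k_j}$, with $k_j \leq n$, be the sequence
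that Lemma~\ref{sequence} provides for $\Gamma$ and $\alpha_j \cond
\beta_j$.

Choose unit vectors $d_1,\dots,d_m \in \R^2$ that span distinct lines.
Their inner products satisfy $|d_h \cdot d_j| < 1$ for $h \neq j$. We
can therefore choose radii $1 = r_0 < r_1 < \dots < r_n$ so close to $1$
that
\begin{equation} \label{close}
 r_n \, |d_h \cdot d_j| < 1 \qquad \mbox{for all } h \neq j.
\end{equation}
Define
\[
 W = \{\pm r_i d_j \mid 1 \leq j \leq m \mbox{ and } 0 \leq i \leq k_j\}.
\]
The points listed here are pairwise distinct. Thus we can define $V$ by
letting both $r_i d_j$ and $-r_i d_j$ satisfy exactly those letters, and
hence those formulas of $\Lang_0$, that $a^j_i$ satisfies. Let $M =
(W,\C,V)$, and note that $|W| \leq 2m(n + 1) \leq (N + 1)^2/2$.

The next two lemmas show that $M \models \varphi$, and so they complete
the proof of Theorem~\ref{main}.

\begin{lemma}
 $M \models \gamma \cond \delta$ for every $\gamma \cond \delta \in
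\Gamma$.
\end{lemma}
\begin{proof}
 Take any point $x = \pm r_i d_j$ in $\ext{\gamma}$, and let $l \geq i$
be the largest index such that $a^j_l$ satisfies $\gamma$. By
item~\ref{respects} of Lemma~\ref{sequence} both $r_l d_j$ and $-r_l
d_j$ are in $\ext{\gamma \land \delta}$. The point $x$ lies on the
segment between them.
\end{proof}

\begin{lemma}
 $M \not\models \alpha_j \cond \beta_j$ for every $j \in \{1,\dots,m\}$.
\end{lemma}
\begin{proof}
 By item~\ref{refutes} of Lemma~\ref{sequence} the point $d_j = r_0 d_j$
is in $\ext{\alpha_j}$, and every point in $\ext{\alpha_j \land
\beta_j}$ is of the form $\pm r_i d_h$ with $h \neq j$. By \eqref{close}
all points of this form lie in the half-plane $\{x \in \R^2 \mid x \cdot
d_j < 1\}$. This half-plane is convex and does not contain $d_j$. Hence
$d_j \notin \hull{\ext{\alpha_j \land \beta_j}}$.
\end{proof}

\begin{example}
 Figure~\ref{picture} shows the construction for the formula
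\[
 (p \lor q \lor r \cond s) \land \neg (p \lor q \cond s) \land
 \neg (p \lor r \cond s) \land \neg (q \lor r \cond s).
\]
If we name an assignment by the letters that it makes true then the
three sequences are $(p, rs)$, $(r, qs)$ and $(q, ps)$. The lines meet
at angles of $60^\circ$, so any $r_1$ strictly between $1$ and $2$
satisfies \eqref{close}. The dashed tangent bounds the half-plane that
is used to refute $p \lor q \cond s$.
\end{example}

\begin{remark}
 If $m = 0$ then $W$ is empty and all conditionals are true. The empty
model is also admitted in \cite{Marti23}. It can not be avoided, since
it is the only model of the consistent formula $\top \cond \bot$.
\end{remark}

\section{Conclusion}

We have obtained completeness for convexity in the plane from one
induction on the number of conditionals and one explicit configuration
of points. The construction also explains what the second dimension is
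needed for. If $m = 1$ then the model lies on a line. Together with
Remark~\ref{soundness} this shows that $\Gamma \vdash \alpha \cond
\beta$ holds if and only if $\bigwedge \Gamma \rightarrow (\alpha \cond
\beta)$ is true in all finite models on the real line. The plane is only
used to refute several conditionals at the same time. For this it is
necessary, as it is shown in \cite{Marti23} that the formula from
Figure~\ref{picture} has no model on the line.

\end{document}
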